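# OPTIMAL ERROR EXPONENTS FOR ARMA ORDER ESTIMATION AND A SANOV THEOREM FOR STATIONARY GAUSSIAN TIME SERIES

Claude

*Autonomous unpublished manuscript*

Stein's lemma limits the exponential rate at which a consistent order estimator can avoid selecting too small a model. For finite-alphabet Markov and hidden Markov models this limit is known to be attainable. For Gaussian time series it has been attained only in special autoregressive cases. This paper constructs a strongly consistent estimator that attains it for every autoregressive moving average (ARMA) order, and simultaneously against every stationary Gaussian process whose spectral measure is not purely singular. Moving average unit roots are allowed, and no upper bound on the order is needed. The whole optimal trade-off between the overestimation and underestimation exponents is also determined and attained. The main tool is a Sanov theorem for a lapped periodogram, valid for an arbitrary spectral measure. Finally, BIC and the Hannan–Quinn criterion computed from Yule–Walker estimates are shown to miss the optimal exponent for an explicit AR(3) process.

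**1. Introduction.** Strongly consistent estimators of the order of a Gaussian AR or ARMA process have been available since the work of Hannan and Quinn [13] and Hannan [12]. A finer way to compare such estimators is through the exponential rates of their error probabilities. For finite-alphabet Markov chains, Merhav, Gutman and Ziv [15] studied the trade-off between the two kinds of error, and Finesso, Liu and Narayan [9] found the best underestimation exponent of a consistent estimator. Gassiat and Boucheron [11] treated hidden Markov models, and Chambaz [5] treated independent observations. These results descend from Hoeffding's test [14] and rest on large deviation principles whose rate is a relative entropy.

Gaussian time series have resisted this approach. The usual order criteria are functions of quadratic forms, and the large deviation rates of Gaussian quadratic forms need not be relative entropy rates [1, 4]. The Donsker–Varadhan principle for the empirical process [8] does not extend to all spectral densities [3]. The work closest to ours is that of Boucheron and Gassiat [2]. They obtained nontrivial exponents for AR order testing and showed them to be optimal in particular situations. Whether the Stein bound can be attained in general, for AR or for ARMA models, was left unsettled. We answer this question affirmatively.

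Let $X_1,\ldots,X_n$ be observed from a real, mean-zero, stationary Gaussian process with law $P_F$, where

$$(1.1)\qquad E X_sX_t=\int e^{i(s-t)\theta}\,dF(\theta),\qquad F=f\,m+F_{\rm sing}.$$

Here $m$ is normalized Lebesgue measure on $[-\pi,\pi]$, $f$ is even and $F_{\rm sing}$ is singular. When $F=g\,m$ we write $P_g$. The ARMA$(p,q)$ spectral densities form the class

$$(1.2)\qquad \mathcal A(p,q)=\left\{\frac{B(\cos\theta)}{A(\cos\theta)}:\ \deg A\le p,\ \deg B\le q,\ A>0\text{ and }B\ge0\text{ on }[-1,1],\ B\not\equiv0\right\}.$$

Fix candidate models $M_0\subset M_1\subset\cdots$, each a finite union of classes (1.2). The order of $g\in\bigcup_r M_r$ is $r(g)=\min\{r:g\in M_r\}$. Put

$$(1.3)\qquad K(g,f)=\frac12\int\left(\frac gf-1-\log\frac gf\right)dm,$$

where the integrand is $+\infty$ on $\{f=0\}$. The Stein bound says that a consistent estimator $\tilde r_n$ must satisfy

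$$(1.4)\qquad \liminf_{n\to\infty}\frac1n\log P_F(\tilde r_n\le r)\ \ge\ -\inf_{g\in M_r}K(g,f).$$

The paper makes three contributions. The first is a large deviation principle of Sanov type. We compute the periodogram with a window whose two ends overlap modulo the period of the Fourier basis. Theorem 1 in Section 3 shows that the empirical distribution of its ordinates obeys the same large deviation principle as for independent exponential variables. No condition is imposed on $F$.

The second contribution is the solution of the order estimation problem. Theorem 2 in Section 4 gives one estimator for which (1.4) is an equality, for all $r$ and all $F$ that are not purely singular. If the overestimation probability is required to decay at a prescribed exponential rate, a version of the same estimator attains the best underestimation exponent compatible with that rate.

The third contribution shows that a departure from standard practice is needed. By Theorem 3 in Section 5, criteria based on Yule–Walker estimates can be strictly suboptimal even for autoregressions, because two unusually large observations at the end of the sample are enough to mislead them.

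Section 2 states the lower bounds on the error probabilities. The proofs for Sections 2–5 are given in Appendices A–D.

**2. Preliminary results.** Write $D(\cdot\|\cdot)$ for relative entropy. For $0<g<\infty$ a.e., $0<s<1$ and $\lambda\ge0$, define

$$(2.1)\qquad R_s(g,f)=\frac12\int\big\{\log(sf+(1-s)g)-s\log f-(1-s)\log g\big\}\,dm,$$

$$(2.2)\qquad e_\lambda(g,f)=\sup_{0<s<1}\frac{R_s(g,f)-s\lambda}{1-s},\qquad E_\lambda(r,F)=\inf_{g\in M_r}e_\lambda(g,f).$$

The integrand in (2.1) is nonnegative, and it is $+\infty$ on $\{f=0\}$. Monotone convergence as $s\uparrow1$ gives $e_0(g,f)=K(g,f)$. Thus $E_0(r,F)$ is the infimum in (1.4).

We consider estimators $\tilde r_n$ that satisfy one of the following conditions.

(C$_0$) For all $r$ and all $g\in M_r$, $P_g(\tilde r_n>r)\to0$.

(C$_\lambda$) With $\lambda>0$ fixed, for all $r$ and all $g\in M_r$, $\limsup_n n^{-1}\log P_g(\tilde r_n>r)\le-\lambda$.

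Every consistent estimator satisfies (C$_0$).

PROPOSITION 1. *Let $\lambda\ge0$ and let $\tilde r_n$ satisfy* (C$_\lambda$). *Then, for every $F$ and $r$,*

$$(2.3)\qquad \liminf_{n\to\infty}\frac1n\log P_F(\tilde r_n\le r)\ge-E_\lambda(r,F).$$

REMARK 1. The change of measure behind Proposition 1 is the classical one of Stein and Hoeffding; see [2] for its use in time series. A proof is included because $F$ is arbitrary here and $g$ may have zeros.

**3. A Sanov theorem for the lapped periodogram.** For an integer $k\ge1$ and $n$ large, let

$$\ell=\lfloor n/(k+1)\rfloor,\qquad N=k\ell,\qquad J=\lfloor (N-1)/2\rfloor .$$

Define a window on the integers by

$$(3.1)\qquad w(t)=\begin{cases}\sin\{\pi t/(2\ell)\},&0\le t\le\ell,\\ 1,&\ell\le t\le N,\\ \cos\{\pi(t-N)/(2\ell)\},&N\le t\le N+\ell,\end{cases}$$

and $w(t)=0$ otherwise. It satisfies

$$(3.2)\qquad \sum_{j\in\mathbb Z}w(t+jN)^2=1\quad\text{for all }t,$$

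a condition familiar from lapped transforms in signal processing [16]. With $\theta_j=2\pi j/N$, put

$$(3.3)\qquad \xi_j=N^{-1/2}\sum_{t=1}^n w(t)X_te^{-it\theta_j}.$$

We call $|\xi_j|^2$, $1\le j\le J$, the *lapped periodogram*.

Let $y(a)=a/(1+a)$ for $0\le a<\infty$, and $y(\infty)=1$. Let $\mathcal X=[0,\pi]\times[0,1]$ carry the metric $|\theta-\theta'|+|y-y'|$. Let $\mathcal P$ be the compact space of probability measures on $\mathcal X$, with the Wasserstein distance $d$ of order one. The basic statistic is

$$(3.4)\qquad L_{n,k}=\frac1J\sum_{j=1}^J\delta_{(\theta_j,\,y(|\xi_j|))}\in\mathcal P .$$

For measurable $h:[0,\pi]\to[0,\infty]$, let $\Lambda_h\in\mathcal P$ be the law of $(\Theta,y(\sqrt{h(\Theta)}\,|\zeta|))$. Here $\Theta$ is uniform on $[0,\pi]$, and $\zeta$ is an independent circular complex Gaussian variable with $E|\zeta|^2=1$. If $0<g<\infty$ a.e., then $D(\Lambda_g\|\Lambda_f)=2K(g,f)$. Define

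$$(3.5)\qquad I_f(\nu)=\begin{cases}D(\nu\|\Lambda_f),&\text{if the first marginal of }\nu\text{ is uniform},\\ \infty,&\text{otherwise.}\end{cases}$$

THEOREM 1. *Let $F$ be any finite symmetric spectral measure and let $k$ be fixed. Under $P_F$, the sequence $L_{n,k}$ satisfies the large deviation principle in $\mathcal P$ with speed $J$ and rate function $I_f$. In particular, for every closed $\Gamma\subset\mathcal P$,*

$$(3.6)\qquad \limsup_{n\to\infty}\frac1n\log P_F(L_{n,k}\in\Gamma)\le-\frac{k}{2(k+1)}\inf_{\nu\in\Gamma}I_f(\nu).$$

REMARK 2. The empirical distribution of Fourier coefficients is a classical object; see Freedman and Lane [10]. Three features of (3.4) make it behave well at the large deviation scale. By (3.2), the functionals (3.3) are exactly orthonormal. The continuity of $w$ removes the influence of the ends of the sample. The bounded function $y$ prevents a few large spectral peaks from affecting the statistic. The price is the factor $k/(k+1)$ in (3.6), which is recovered below by using several values of $k$ together.

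**4. An optimal order estimator.** Fix $\lambda\ge0$ and a sequence $\eta_n\to0$ with $\eta_n\ge n^{-1/5}$. Define

$$(4.1)\qquad \mathcal B_{r,k}=\big\{\nu\in\mathcal P:\ D(\nu\|\Lambda_g)\le2\lambda(1+1/k)\text{ for some }g\in M_r\big\}$$

and

$$(4.2)\qquad \hat r_n=\min\Big\{r:\ \max_{1\le k\le\log n}d(L_{n,k},\mathcal B_{r,k})\le\eta_n\Big\},\qquad \min\varnothing=\infty .$$

For $\lambda=0$ the set $\mathcal B_{r,k}$ is simply $\{\Lambda_g:g\in M_r\}$. In that case (4.2) selects the first model that fits the empirical law of the lapped periodogram. The use of slightly enlarged entropy balls follows Zeitouni and Gutman [18].

THEOREM 2. *The estimator $\hat r_n$ has the following properties.*

(i) *It satisfies* (C$_\lambda$). *Moreover, for every $g\in M_r$ and all sufficiently large $n$,*

$$(4.3)\qquad P_g(\hat r_n>r)\le\exp(-n\eta_n^2/2000).$$

(ii) *For every $r$ and every $F$ that is not purely singular,*

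$$(4.4)\qquad \lim_{n\to\infty}\frac1n\log P_F(\hat r_n\le r)=-E_\lambda(r,F)\in[-\infty,0].$$

(iii) *If $\lambda=0$, then for every $g\in\bigcup_rM_r$, $P_g$-almost surely, $\hat r_n=r(g)$ for all large $n$.*

By Proposition 1, no estimator satisfying (C$_\lambda$) has a better exponent than (4.4), even if it is designed for one particular $F$.

REMARK 3. The sequence $\eta_n$ may tend to zero arbitrarily slowly. Hence (4.3) allows any prescribed subexponential rate for the overestimation probability, at no cost in the Stein exponent. The theorem concerns statistical optimality, and no claim is made about the cost of computing (4.2).

EXAMPLE 1. Let $M_r=\mathcal A(r,0)$ and $\lambda=0$, and suppose that $\log f$ is integrable. Minimizing (1.3) over the innovation variance gives

$$(4.5)\qquad E_0(r,F)=\frac12\int\log f\,dm+\frac12\inf_a\,\log\int\frac{dm}{|a(e^{i\theta})|^2f(\theta)} .$$

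The infimum is over real polynomials $a$ of degree at most $r$ with $a(0)=1$ and no zeros in the closed unit disk. This exponent is attained against every autoregression of higher order, which settles the problem studied in [2]. The same estimator attains it against ARMA and long-memory alternatives.

EXAMPLE 2. To estimate both ARMA orders, list the pairs $(p,q)$ by increasing $p+q$, starting with index $0$. Let $M_r$ be the union of the classes (1.2) with index at most $r$. Then $r(g)$ is the index of the minimal pair $(p_0,q_0)$ of $g$. With $\lambda=0$, (4.2) estimates $(p_0,q_0)$ strongly consistently, and the probability of selecting a pair with $p+q<p_0+q_0$ has the optimal exponent. The roots need not be bounded away from the unit circle, and moving average roots may lie on it.

**5. Suboptimality of Yule–Walker criteria.** Let $\hat\sigma_n^2(p)$ be the Yule–Walker innovation variance of order $p$, computed from $\hat c(h)=n^{-1}\sum_{t=1}^{n-h}X_tX_{t+h}$. For a fixed $p_{\max}\ge3$, let $\hat p_n$ minimize

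$$(5.1)\qquad n\log\hat\sigma_n^2(p)+c_np,\qquad 0\le p\le p_{\max}.$$

BIC corresponds to $c_n=\log n$, and the Hannan–Quinn criterion to a multiple of $\log\log n$.

THEOREM 3. *Let $M_r=\mathcal A(r,0)$ and $F=f\,m$ with $f(\theta)=|1-0.9e^{i\theta}|^{-6}$. If $c_n\to\infty$, then*

$$(5.2)\qquad \liminf_{n\to\infty}\frac1n\log P_F(\hat p_n=0)>-E_0(0,F).$$

Thus, for this AR(3) process, (5.1) selects white noise exponentially more often than (4.2) with $\lambda=0$.

## APPENDIX A: PROOF OF PROPOSITION 1

Let $T_n(F)$ be the covariance matrix of $(X_1,\ldots,X_n)$, and let $P_F^n$ be the law of this vector. We use Szegő's theorem in the following form ([17], Chapter 2). If $\log f$ is integrable, then, whatever the singular part of $F$,

$$(\mathrm{A}.1)\qquad n^{-1}\log\det T_n(F)\to\int\log f\,dm .$$

We also use the data processing inequality in the form

$$(\mathrm{A}.2)\qquad D(Q\|P)\ge Q(G)\log\{1/P(G)\}-\log2\quad\text{for every event }G.$$

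LEMMA A.1. *For $g\in\mathcal A(p,q)$ and any $F$, $\limsup_n n^{-1}D(P_g^n\|P_F^n)\le K(g,f)$.*

PROOF. Assume that $K(g,f)<\infty$. Then $g/f$ and $\log f$ are integrable. By (A.1) and the formula for Gaussian relative entropy, it suffices to prove

$$(\mathrm{A}.3)\qquad \limsup_{n\to\infty}n^{-1}\operatorname{tr}\{T_n(g)T_n(F)^{-1}\}\le\int (g/f)\,dm .$$

The trace equals $\int\kappa_ng\,dm$, where

$$\kappa_n(\theta)=\max_{\deg Q<n}\frac{|Q(e^{i\theta})|^2}{\int|Q|^2dF}.$$

By the Fejér–Riesz theorem, $g=|b|^2u$, where $b$ is a polynomial in $e^{i\theta}$ of degree at most $q$ and $u$ is continuous and positive. The function $v=|b|^2/f$ is integrable.

Let $n'=n+q$. The polynomial $bQ$ is reproduced by convolution with $\sum_{h=0}^{n'-1}e^{ih\theta}$. The Cauchy–Schwarz inequality therefore gives

$$|(bQ)(e^{i\theta})|^2\le\Big(\int|Q|^2f\,dm\Big)\,n'(\Phi_{n'}*v)(\theta),$$

where $\Phi_{n'}$ is the Fejér kernel. Hence $\int\kappa_ng\,dm\le n'\int u\,(\Phi_{n'}*v)\,dm$. Since $\Phi_{n'}*v\to v$ in $L^1$, (A.3) follows. $\square$

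PROOF OF PROPOSITION 1. Fix $g\in M_r$ and let $G_n=\{\tilde r_n\le r\}$. If $\lambda=0$, apply (A.2) with $Q=P_g^n$ and use Lemma A.1.

Now let $\lambda>0$. We may assume that $\log f$ is integrable, since otherwise $R_s(g,f)=\infty$. Then $R(s)=R_s(g,f)$ is concave and smooth on $(0,1)$. By dominated convergence it tends to $0$ at both endpoints.

Let $p_g$ and $p_F$ be the densities of $P_g^n$ and $P_F^n$. A Gaussian integration and (A.1) give

$$Z_n(s):=\int p_g^sp_F^{1-s}=\left\{\frac{\det T_n(g)^{1-s}\det T_n(F)^s}{\det T_n(sF+(1-s)g\,m)}\right\}^{1/2}=e^{-nR(s)+o(n)} .$$

Let $Q_{n,s}$ have density $p_g^sp_F^{1-s}/Z_n(s)$. Apply Chebyshev's inequality with the moment generating function $Z_n(s+t)/Z_n(s)$. It shows that $n^{-1}\log(p_g/p_F)\to-R'(s)$ in $Q_{n,s}$-probability. In the same sense,

$$\frac1n\log\frac{dQ_{n,s}}{dP_g^n}\to\alpha(s):=R(s)+(1-s)R'(s),\qquad \frac1n\log\frac{dQ_{n,s}}{dP_F^n}\to\beta(s):=R(s)-sR'(s).$$

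If $\alpha(s)<\lambda$, then (C$_\lambda$) forces $Q_{n,s}(G_n)\to1$. Consequently, $\liminf_n n^{-1}\log P_F(G_n)\ge-\beta(s)$.

The function $\alpha$ is continuous and nonincreasing. For $s\ge1/2$ we have $\alpha(s)\le R(s)+(1-s)R'(1/2)$, which tends to $0$ as $s\uparrow1$. Hence $s_0=\inf\{s:\alpha(s)<\lambda\}<1$. Let $s\downarrow s_0$.

If $s_0>0$, then $\alpha(s_0)=\lambda$, and so

$$\beta(s_0)=\frac{R(s_0)-s_0\lambda}{1-s_0}\le e_\lambda(g,f).$$

If $s_0=0$, then for $s\le1/2$ we have $\beta(s)\le R(s)-sR'(1/2)\to0\le e_\lambda(g,f)$. Taking the infimum over $g$ proves (2.3). $\square$

## APPENDIX B: PROOF OF THEOREM 1

The letter $C$ denotes constants that do not depend on $n$. Let $\mathcal J=\{\pm1,\ldots,\pm J\}$. Let $V(F)$ be the Hermitian covariance matrix of $(\xi_j)_{j\in\mathcal J}$, where $\xi_{-j}=\bar\xi_j$.

The real vector $(\sqrt2\operatorname{Re}\xi_j,\sqrt2\operatorname{Im}\xi_j)_{1\le j\le J}$ is obtained from $(\xi_j)_{j\in\mathcal J}$ by a unitary map that mixes only the indices $j$ and $-j$. Comparisons of $V(F)$ with diagonal matrices whose entries are even in $j$ therefore carry over to the real covariance matrix.

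LEMMA B.1. (i) *Let $g(\theta)=\sum_h\gamma(h)e^{ih\theta}$ be a spectral density. Then*

$$(\mathrm{B}.1)\qquad \|V(g)-\operatorname{diag}(g(\theta_j))\|\le\frac\pi\ell\sum_h|h\gamma(h)| .$$

(ii) *Fix $k$. Put $\omega_j(\theta)=(1+N|\theta-\theta_j|)^{-2}$, with distance measured on the circle. Every finite symmetric positive measure $R$ satisfies*

$$(\mathrm{B}.2)\qquad V(R)\preceq\operatorname{diag}(v_j),\qquad v_j=CN\int\omega_j\,dR,\qquad \sum_{j\in\mathcal J}v_j\le CN\|R\| .$$

PROOF. For $c\in\mathbb C^{\mathcal J}$, let $z(t)=N^{-1/2}\sum_jc_je^{it\theta_j}$ and $Uc=wz$. The sum of $|z|^2$ over one period is $\|c\|^2$. By (3.2), $U$ is an isometry into $\ell^2(\mathbb Z)$. Moreover,

$$V(g)=U^*\Big(\sum_h\gamma(h)S^h\Big)U,\qquad (S^hx)(t)=x(t+h).$$

Let $W_h=\operatorname{diag}(e^{ih\theta_j})$. Then

$$(S^hUc-UW_hc)(t)=\{w(t+h)-w(t)\}z(t+h).$$

The factor in braces is at most $\pi|h|/(2\ell)$ in absolute value, and its support is covered by four periods. Thus $\|S^hU-UW_h\|\le\pi|h|/\ell$. Summing over $h$ gives (B.1).

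For (ii), the absolute second differences of $w$ have sum at most $C/\ell$. Two summations by parts, together with the trivial bound $2N$, give

$$\Big|\sum_tw(t)e^{-it\theta}\Big|\le CN(1+N|\theta|)^{-2}.$$

Also $\sum_j\omega_j\le C$. By the Cauchy–Schwarz inequality,

$$c^*V(R)c\le CN\int\Big(\sum_j|c_j|\omega_j\Big)^2dR\le CN\sum_j|c_j|^2\int\omega_j\,dR .$$

This proves (B.2). $\square$

For a spectral density $g$, we now define an independent comparison model. Let $\Theta_j$ be uniform on $((j-1)\pi/J,\,j\pi/J]$ and let $\zeta_j$ be a copy of $\zeta$, all independent. Put

$$(\mathrm{B}.3)\qquad L'_{n,k}=\frac1J\sum_{j=1}^J\delta_{(\Theta_j,\,y(\sqrt{g(\Theta_j)}\,|\zeta_j|))}.$$

The $J$ points are independent, and the average of their laws is exactly $\Lambda_g$.

LEMMA B.2. *Suppose that $\sum_h|h\gamma(h)|<\infty$. Under $P_g$, the measures $L_{n,k}$ and $L'_{n,k}$ can be coupled so that*

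$$(\mathrm{B}.4)\qquad \max_{1\le k\le\log n}\frac1n\log P\{d(L_{n,k},L'_{n,k})>n^{-1/4}\}\to-\infty .$$

PROOF. For large $n$, uniformly in $k\le\log n$, we have $J\ge n/5$, $\ell\ge n/(2\log n)$ and $|\Theta_j-\theta_j|\le C/n$.

Realize the real form of $(\xi_j)$ by applying the square root of its covariance matrix to the real form of $(\zeta_j)$. Positive semidefinite matrices satisfy $\|V^{1/2}-V'^{1/2}\|\le\|V-V'\|^{1/2}$. Combining this with (B.1) and the Lipschitz continuity of $g$ gives

$$\sum_{j=1}^J\big|\xi_j-\sqrt{g(\Theta_j)}\,\zeta_j\big|^2\le\frac{C\log n}{n}\sum_{j=1}^J|\zeta_j|^2 .$$

Since $y$ is 1-Lipschitz,

$$d(L_{n,k},L'_{n,k})\le\frac Cn+\Big(\frac{C\log n}{nJ}\sum_{j=1}^J|\zeta_j|^2\Big)^{1/2}.$$

Now use Markov's inequality and $E\exp(\tfrac12\sum_j|\zeta_j|^2)=2^J$. $\square$

LEMMA B.3. *Fix $k$, $F$, $\eta>0$ and $b>0$. There is a $\delta>0$ with the following property. If $g$ is an even nonnegative trigonometric polynomial with $\int|f-g|\,dm\le\delta$, then $X\sim P_F$ and $Y\sim P_g$ can be coupled so that, for large $n$,*

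$$(\mathrm{B}.5)\qquad P\{d(L_{n,k}(X),L_{n,k}(Y))>\eta\}\le e^{-bJ}.$$

PROOF. Take three independent stationary Gaussian processes $X^{(0)},X^{(1)},X^{(2)}$ with respective spectral measures

$$\min(f,g)\,m,\qquad (f-g)_+m+F_{\rm sing},\qquad (g-f)_+m .$$

Set $X=X^{(0)}+X^{(1)}$ and $Y=X^{(0)}+X^{(2)}$. The differences $\Delta_j=\xi_j(X)-\xi_j(Y)$ have covariance matrix $V(R)$, where $R=|f-g|\,m+F_{\rm sing}$.

Choose $\varepsilon>0$ so that $\eta^2/(8\varepsilon)\ge b+\log2$. By inner regularity, $R=R_1+R_2$, where $R_1$ is carried by a compact Lebesgue-null set $H$ and $\|R_2\|\le2\delta$. Consider the numbers $v_j$ in (B.2).

Choose $\rho>0$ so small that the $\rho$-neighborhood of $H$ contains at most $\eta J/4$ of the points $\theta_1,\ldots,\theta_J$ for large $n$. Outside this neighborhood, $R_1$ contributes at most $C/(N\rho^2)$ to $v_j$, and this tends to $0$. By (B.2), the contribution of $R_2$ exceeds $\varepsilon/2$ for at most $C\delta J/\varepsilon$ indices. Taking $\delta$ small, we conclude that

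$$\mathcal S=\{1\le j\le J:v_j\le\varepsilon\}$$

omits at most $\eta J/2$ indices.

The real form of $(\Delta_j)_{j\in\mathcal S}$ has covariance matrix at most $\varepsilon I$. Hence

$$E\exp\Big\{\frac1{2\varepsilon}\sum_{j\in\mathcal S}|\Delta_j|^2\Big\}\le2^J,\qquad\text{so}\qquad P\Big\{\sum_{j\in\mathcal S}|\Delta_j|^2>\frac{J\eta^2}4\Big\}\le e^{-bJ}.$$

Since $0\le y\le1$, the distance in (B.5) is at most $\eta/2+(J^{-1}\sum_{j\in\mathcal S}|\Delta_j|^2)^{1/2}$. The lemma follows. $\square$

PROOF OF THEOREM 1. For $\phi\in C(\mathcal X)$, put

$$\Psi_f(\phi)=\frac1\pi\int_0^\pi\log E\exp\big\{\phi\big(\theta,y(\sqrt{f(\theta)}\,|\zeta|)\big)\big\}\,d\theta .$$

We claim that

$$(\mathrm{B}.6)\qquad \frac1J\log E_F\exp\Big(J\int\phi\,dL_{n,k}\Big)\to\Psi_f(\phi).$$

Both sides are 1-Lipschitz in $\phi$ for the supremum norm, so we may assume that $\phi$ is Lipschitz.

Fix $\eta>0$ and $b>2\|\phi\|_\infty$. Let $g$ be a Fejér mean of $f$ close enough to $f$ for Lemma B.3 to apply. By Lemmas B.2 and B.3, $L_{n,k}$ can be coupled with the measure (B.3) so that their distance exceeds $2\eta$ with probability at most $2e^{-bJ}$. For (B.3), independence and the continuity of $g$ give the limit $\Psi_g(\phi)$ in (B.6).

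The exceptional event contributes at most $2\exp\{J(\|\phi\|_\infty-b)\}$ to either exponential moment, while both moments are at least $\exp(-J\|\phi\|_\infty)$. Hence every limit point of the left side of (B.6) lies within $2\eta\operatorname{Lip}(\phi)$ of $\Psi_g(\phi)$. As $g\to f$ in $L^1$, bounded convergence gives $\Psi_g(\phi)\to\Psi_f(\phi)$. Letting $\eta\to0$ proves (B.6).

We now use the abstract Gärtner–Ellis theorem ([7], Corollary 4.6.14). It states that an exponentially tight family in a locally convex space, whose limiting logarithmic moment functional is finite and Gateaux differentiable, satisfies the large deviation principle with the convex conjugate of that functional as rate. Here $\mathcal P$ is compact and $\Psi_f$ is finite and Gateaux differentiable. The rate is therefore

$$\Psi_f^*(\nu)=\sup_\phi\Big\{\int\phi\,d\nu-\Psi_f(\phi)\Big\}.$$

Functions of $\theta$ alone show that $\Psi_f^*(\nu)=\infty$ unless the first marginal of $\nu$ is uniform. If it is uniform, the variational formula for relative entropy, applied conditionally on $\theta$, gives $\Psi_f^*(\nu)\le D(\nu\|\Lambda_f)$. Jensen's inequality gives $\Psi_f(\phi)\le\log\int e^\phi d\Lambda_f$, which yields the reverse inequality. Thus $\Psi_f^*=I_f$. Finally, (3.6) follows from $J/n\to k/\{2(k+1)\}$. $\square$

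## APPENDIX C: PROOF OF THEOREM 2

The first lemma describes the limits of ARMA spectra of bounded order. Let $\bar{\mathcal A}(p,q)$ consist of the functions $cB(\cos\theta)/A(\cos\theta)$, where $c\in[0,\infty]$ and $A,B$ are nonzero polynomials, nonnegative on $[-1,1]$, of degrees at most $p$ and $q$. Functions that agree a.e. are identified. Let $\bar M_r$ be the corresponding union for $M_r$.

LEMMA C.1. *The set $\{\Lambda_g:g\in\bar M_r\}$ is compact. Suppose that $g\in\bar M_r\setminus M_r$ and that $g$ is neither identically $0$ nor identically $\infty$. Then $K(g,f)=\infty$ for every integrable $f$, and*

$$(\mathrm{C}.1)\qquad e_\lambda(g,f)\ge E_\lambda(r,F)\quad\text{for all }\lambda\ge0 .$$

PROOF. Normalize $A$ and $B$ to have supremum norm one on $[-1,1]$. Every sequence in $\bar M_r$ then has a subsequence along which $A$, $B$ and $c$ converge. The corresponding densities converge off a finite set to an element of $\bar M_r$, and so the measures $\Lambda_g$ converge. This proves compactness.

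Let $g$ be as in the statement. After common factors are cancelled, $A$ must vanish at some point $\cos\theta_0\in[-1,1]$. An interior zero has even multiplicity, and at an endpoint $|\cos\theta-\cos\theta_0|$ is of order $|\theta-\theta_0|^2$. In both cases $\int\sqrt g\,dm=\infty$. Since

$$\Big(\int\sqrt g\,dm\Big)^2\le\int(g/f)\,dm\int f\,dm,$$

we obtain $K(g,f)=\infty$. This also proves (C.1) for $\lambda=0$.

For $\lambda>0$ we may assume that $\log f$ is integrable. The densities $g_\varepsilon=cB/(A+\varepsilon)$ belong to $M_r$, and $\log g_\varepsilon\to\log g$ in $L^1$. The integrand in (2.1) is 1-Lipschitz in $\log g$. Thus $R_s(g_\varepsilon,f)\to R_s(g,f)$ uniformly in $s$.

Since $R_s(g,f)\to0$ as $s\uparrow1$, the ratio in (2.2) is negative on a fixed neighborhood of $s=1$, both for $g$ and for $g_\varepsilon$ with $\varepsilon$ small. Therefore $e_\lambda(g_\varepsilon,f)\to e_\lambda(g,f)$, and (C.1) follows. $\square$

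PROOF OF THEOREM 2(i). Fix $g\in M_r$. Its autocovariances decay geometrically, so Lemma B.2 applies. For every compact convex $\Gamma\subset\mathcal P$, the measure (B.3) satisfies

$$(\mathrm{C}.2)\qquad P(L'_{n,k}\in\Gamma)\le\exp\Big\{-J\inf_{\nu\in\Gamma}D(\nu\|\Lambda_g)\Big\}.$$

This is Csiszár's inequality [6], in a form for independent points with average law $\Lambda_g$. To verify it, note that the arithmetic–geometric mean inequality gives

$$E\exp\Big(J\int\phi\,dL'_{n,k}\Big)\le\Big(\int e^\phi d\Lambda_g\Big)^J .$$

Apply Markov's inequality and optimize over $\phi\in C(\mathcal X)$. Sion's minimax theorem allows the supremum over $\phi$ and the infimum over $\nu$ to be interchanged, and (C.2) follows.

Write $\eta=\eta_n$ and

$$\mathcal B=\{\nu:D(\nu\|\Lambda_g)\le2\lambda(1+1/k)\}\subset\mathcal B_{r,k}.$$

The space $\mathcal P$ can be covered by $\exp\{C\eta^{-2}\log(1/\eta)\}$ closed balls of radius $\eta/8$. To see this, move all mass to a grid of $O(\eta^{-2})$ points and round the weights to multiples of a small constant times $\eta^3$. These balls are compact and convex.

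Suppose that a ball contains a point at distance more than $\eta/2$ from $\mathcal B$. Then every $\nu$ in the ball is at distance more than $\eta/4$ from $\mathcal B$, and in particular from $\Lambda_g$. The diameter of $\mathcal X$ is less than $5$, so Pinsker's inequality gives

$$D(\nu\|\Lambda_g)\ge\max\{2\lambda(1+1/k),\ \eta^2/200\}.$$

By (C.2),

$$(\mathrm{C}.3)\qquad P\{d(L'_{n,k},\mathcal B)>\eta/2\}\le\exp\Big[C\eta^{-2}\log(1/\eta)-J\max\{2\lambda(1+1/k),\ \eta^2/200\}\Big].$$

Because $\eta\ge n^{-1/5}$, the first term in the exponent is $o(n\eta^2)$, and $n^{-1/4}\le\eta/2$ for large $n$. Also $J\ge n/5$ and $2J(1+1/k)\ge n-k-4$. Combine (C.3) with (B.4) and sum over $k\le\log n$. This gives both (4.3) and (C$_\lambda$). $\square$

PROOF OF THEOREM 2(ii). For $1\le k\le\infty$, with $1/\infty=0$, let $\bar{\mathcal B}_k$ be defined as in (4.1) with $\bar M_r$ in place of $M_r$. Relative entropy is jointly lower semicontinuous. Together with Lemma C.1, this shows that the sets $\bar{\mathcal B}_k$ are compact and decrease to $\bar{\mathcal B}_\infty$.

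Fix $k<\infty$ and $\eta>0$. For large $n$, the event $\{\hat r_n\le r\}$ implies $d(L_{n,k},\bar{\mathcal B}_k)\le\eta$. Apply (3.6), then let $\eta\to0$ and $k\to\infty$. Since $I_f$ is lower semicontinuous on a compact space,

$$(\mathrm{C}.4)\qquad \limsup_{n\to\infty}\frac1n\log P_F(\hat r_n\le r)\le-\frac12\inf_{\nu\in\bar{\mathcal B}_\infty}I_f(\nu).$$

Let $\nu\in\bar{\mathcal B}_\infty$ satisfy $I_f(\nu)<\infty$, and choose $g\in\bar M_r$ with $D(\nu\|\Lambda_g)\le2\lambda$. The measure $\nu$ has uniform first marginal. Two degenerate cases can be excluded.

- If $g\equiv\infty$, then $\nu$ is carried by $\{y=1\}$, which is $\Lambda_f$-null.
- If $g\equiv0$, then $\nu$ is carried by $\{y=0\}$. This contradicts $\nu\ll\Lambda_f$, because $f>0$ on a set of positive measure.

Hence $0<g<\infty$ a.e. For probability measures $\mu,\alpha,\beta$, Jensen's inequality gives

$$sD(\mu\|\alpha)+(1-s)D(\mu\|\beta)\ge-\log\int d\alpha^s\,d\beta^{1-s}.$$

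For exponential laws with means $g(\theta)$ and $f(\theta)$, the right side is the integrand in (2.1). Applying the inequality conditionally on $\theta$ and integrating yields

$$2s\lambda+(1-s)I_f(\nu)\ge2R_s(g,f),\qquad 0<s<1 .$$

Thus $I_f(\nu)/2\ge e_\lambda(g,f)\ge E_\lambda(r,F)$, where (C.1) is used if $g\notin M_r$. This and (C.4) give the upper bound in (4.4). The lower bound follows from part (i) and Proposition 1. $\square$

PROOF OF THEOREM 2(iii). Let $r=r(g)$. By (4.3) and $n\eta_n^2\ge n^{3/5}$, the probabilities $P_g(\hat r_n>r)$ are summable.

Suppose that $r\ge1$. By Lemma C.1, the function $D(\cdot\|\Lambda_g)$ attains its infimum on $\{\Lambda_h:h\in\bar M_{r-1}\}$. A zero infimum would give $g\in\bar M_{r-1}$. Since $K(g,g)=0$, the same lemma would then give $g\in M_{r-1}$, a contradiction. Hence $E_0(r-1,g\,m)>0$, and by (4.4) the probabilities $P_g(\hat r_n<r)$ are summable. The Borel–Cantelli lemma completes the proof. $\square$

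## APPENDIX D: PROOF OF THEOREM 3

Write $(1-0.9z)^3=1+a_1z+a_2z^2+a_3z^3$, so that

$$(a_1,a_2,a_3)=(-2.7,\ 2.43,\ -0.729).$$

We have $\int\log f\,dm=0$. The constant density that minimizes $K(\cdot,f)$ is $\sigma^2$, where

$$\sigma^{-2}=\int f^{-1}dm=1+a_1^2+a_2^2+a_3^2=14.726341 .$$

For $0<\tau<\sigma^2/4$, put $h_\tau(\theta)=\sigma^2-\tau|1-e^{i\theta}|^2$, which belongs to $\mathcal A(0,1)$. Let $v\in\mathbb R^n$ have $v_{n-1}=-1$, $v_n=1$ and all other entries zero. Let $Q_n$ be the law of $Y+\sqrt{n\tau}\,v$, where $Y\sim P_{h_\tau}^n$.

The shift contributes $2\tau$ to $\hat c(0)$ and $-\tau$ to $\hat c(1)$. These amounts exactly cancel the departure of $h_\tau$ from $\sigma^2$. The cross terms are $O_P(n^{-1/2})$. Hence, under $Q_n$,

$$\hat c(h)=\sigma^2\mathbf 1_{\{h=0\}}+O_P(n^{-1/2}),\qquad 0\le h\le p_{\max}.$$

It follows that $n\log\{\hat\sigma_n^2(0)/\hat\sigma_n^2(p)\}=O_P(1)$ for each $p\le p_{\max}$. Since $c_n\to\infty$, we obtain $Q_n(\hat p_n=0)\to1$.

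For $n\ge5$, the autoregressive form of the likelihood gives $v'T_n(F)^{-1}v=1+(1-a_1)^2$. By Lemma A.1,

$$\limsup_{n\to\infty}\frac1nD(Q_n\|P_F^n)\le\Xi(\tau):=K(h_\tau,f)+\frac\tau2\{1+(1-a_1)^2\}.$$

By (A.2), the left side of (5.2) is therefore at least $-\Xi(\tau)$.

We have $\Xi(0)=E_0(0,F)$. Parseval's identity gives

$$\int\frac{|1-e^{i\theta}|^2}{f}\,dm=1+(1-a_1)^2+(a_2-a_1)^2+(a_3-a_2)^2+a_3^2 .$$

Consequently,

$$2\,\Xi'(0)=2\sigma^{-2}-\{(a_2-a_1)^2+(a_3-a_2)^2+a_3^2\}=29.452682-36.827622<0 .$$

Thus $\Xi(\tau)<E_0(0,F)$ for small $\tau>0$, which proves (5.2). $\square$

## REFERENCES

[1] Bercu, B., Gamboa, F. and Rouault, A. (1997). Large deviations for quadratic forms of stationary Gaussian processes. *Stochastic Process. Appl.* **71** 75–90.

[2] Boucheron, S. and Gassiat, E. (2006). Error exponents for AR order testing. *IEEE Trans. Inform. Theory* **52** 472–488.

[3] Bryc, W. and Dembo, A. (1995). On large deviations of empirical measures for stationary Gaussian processes. *Stochastic Process. Appl.* **58** 23–34.

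[4] Bryc, W. and Dembo, A. (1997). Large deviations for quadratic functionals of Gaussian processes. *J. Theoret. Probab.* **10** 307–332.

[5] Chambaz, A. (2006). Testing the order of a model. *Ann. Statist.* **34** 1166–1203.

[6] Csiszár, I. (1984). Sanov property, generalized $I$-projection and a conditional limit theorem. *Ann. Probab.* **12** 768–793.

[7] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[8] Donsker, M. D. and Varadhan, S. R. S. (1985). Large deviations for stationary Gaussian processes. *Comm. Math. Phys.* **97** 187–210.

[9] Finesso, L., Liu, C.-C. and Narayan, P. (1996). The optimal error exponent for Markov order estimation. *IEEE Trans. Inform. Theory* **42** 1488–1497.

[10] Freedman, D. and Lane, D. (1980). The empirical distribution of Fourier coefficients. *Ann. Statist.* **8** 1244–1251.

[11] Gassiat, E. and Boucheron, S. (2003). Optimal error exponents in hidden Markov models order estimation. *IEEE Trans. Inform. Theory* **49** 964–980.

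[12] Hannan, E. J. (1980). The estimation of the order of an ARMA process. *Ann. Statist.* **8** 1071–1081.

[13] Hannan, E. J. and Quinn, B. G. (1979). The determination of the order of an autoregression. *J. Roy. Statist. Soc. Ser. B* **41** 190–195.

[14] Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* **36** 369–401.

[15] Merhav, N., Gutman, M. and Ziv, J. (1989). On the estimation of the order of a Markov chain and universal data compression. *IEEE Trans. Inform. Theory* **35** 1014–1019.

[16] Princen, J. P. and Bradley, A. B. (1986). Analysis/synthesis filter bank design based on time domain aliasing cancellation. *IEEE Trans. Acoust. Speech Signal Process.* **34** 1153–1161.

[17] Simon, B. (2005). *Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory*. Amer. Math. Soc., Providence, RI.

[18] Zeitouni, O. and Gutman, M. (1991). On universal hypotheses testing via large deviations. *IEEE Trans. Inform. Theory* **37** 285–290.
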